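# Quasi-periodic wave solutions with any number of phases of the $\mathcal N=2$ supersymmetric KdV equation in superspace $\mathbb R_\Lambda^{2,2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct quasi-periodic wave solutions of the $\mathcal N=2$, $a=1$ supersymmetric KdV equation with any number of phases, over any finite Grassmann algebra. The bilinear approach had previously given one- and two-periodic waves with a single Grassmann generator. Our solutions are explicit finite sums of shifted Prym theta functions and carry any number of independent odd parameters. For any prescribed rationally independent wave numbers they include real, analytic, bounded waves with $N$ bosonic and $n$ fermionic phases. They tend to $N$-supersolitons with $2N$ unconstrained odd parameters. Finally, every solution whose body is one of our bosonic waves agrees, to any prescribed order at a point, with a solution from our formula.

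## 1. Introduction

Finite-gap integration expresses quasi-periodic solutions of soliton equations through theta functions of a Riemann surface [1]. Nakamura [2] proposed a more direct route, in which a theta function with a free period matrix is substituted into the Hirota form. For $N$ phases this gives $2^N$ conditions. Their number soon exceeds the number of parameters, so the method is usually confined to $N\le2$.

We consider the $\mathcal N=2$ supersymmetric KdV equation of Laberge, Labelle and Mathieu [3] in the integrable case $a=1$ [4],
$$\phi_t=-\phi_{xxx}+3(\phi\,\mathfrak D_1\mathfrak D_2\phi)_x+3\phi^2\phi_x,\qquad \mathfrak D_j=\partial_{\theta_j}+\theta_j\partial_x. \tag{1.1}$$
Zhang, Liu, Shen and Wu [5] found its bilinear form and its one-, two- and three-soliton solutions. Delisle [6] wrote the bilinear form in $\mathcal N=2$ superspace.

Fan [7] extended Nakamura's method to supersymmetric equations. For (1.1) he gave one- and two-periodic waves over the Grassmann algebra with one generator. His two-soliton limit requires the odd parameters to be proportional to the wave numbers. He left open the case $N\ge3$, and the case of the superspace $\mathbb R_\Lambda^{2,2}$ with a larger Grassmann algebra. Fan and Hon [8] report that their ansatz has no $N$-periodic wave with arbitrary parameters for $N\ge2$. For the bosonic limit of (1.1), the Kersten–Krasil'shchik system, Rui and Qi [9] again reach two phases. Theta functions on supercurves have been developed for super KP hierarchies [10], but we know of no exact construction for (1.1) with three or more phases.

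The aim of this paper is to remove these restrictions for (1.1). We prove four results.

- There is a closed formula for solutions in $\mathbb R_\Lambda^{2,2}$, for every $N$ and every finite Grassmann algebra (Theorem 2).
- It gives real bounded waves with $N+n$ prescribed rationally independent wave numbers (Theorem 3).
- It has $N$-supersoliton limits with no constraint on the odd parameters (Theorem 4).
- It reproduces every finite jet of every solution lying over a given bosonic wave (Theorem 5).

Several ingredients come from earlier work. Prym theta functions solve the BKP hierarchy by Date, Jimbo, Kashiwara and Miwa [11] (see also [12, 13]), and Proposition 3 below is a form of their bilinear identity. Our condition on the curve is a symmetry reduction of BKP of the kind studied in [14]. The use of BKP for a KdV-type equation was suggested by [15] and by the Pfaffian and dressed supersolitons of the $\mathcal N=1$ KdV equation [16, 17]. Schottky groups are a standard tool near the small amplitude limit [1, 18, 19]. Approximation of jets by finite-gap solutions is studied for bosonic systems in [20]. The new step is the dressing (4.1)–(4.3), which builds solutions of (1.1) from these ingredients.

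Section 2 fixes the bilinear form. Section 3 proves the addition formulae. Section 4 constructs the waves and studies their properties, and Section 5 lists what remains open.

## 2. Superspace and super-Hirota bilinear form

Let $\Lambda=G_m(\sigma_1,\dots,\sigma_m)$ be a complex Grassmann algebra and $\mathfrak n$ its ideal of nilpotent elements. The *body* of a $\Lambda$-valued quantity is its reduction modulo $\mathfrak n$. The coordinates $\theta_1,\theta_2$ anticommute with the odd elements of $\Lambda$. Complex conjugation fixes $\theta_1,\theta_2$ and the $\sigma_\alpha$, and preserves the order of products. A superfield is *real* if conjugation fixes it.

Put $\theta=\theta_1+i\theta_2$, $\bar\theta=\theta_1-i\theta_2$ and
$$\mathcal P=D_t+D_x^3 .$$
The Hirota derivatives keep the order of the two factors. For even functions $f_0,g_0$ and odd functions $f_1,g_1$ of $(x,t)$, let
$$F=f_0+\theta f_1+\tfrac12\theta\bar\theta f_{0,x},\qquad G=g_0+\bar\theta g_1-\tfrac12\theta\bar\theta g_{0,x}. \tag{2.1}$$
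The following is the bilinear form of [5, 6], written in components.

**Proposition 1.** *Suppose that*
$$\mathcal Pf_0\cdot g_0=\mathcal Pf_1\cdot g_0=\mathcal Pf_0\cdot g_1=0,\qquad \mathcal Pf_{0,x}\cdot g_0=\mathcal Pf_1\cdot g_1. \tag{2.2}$$
*Then, wherever the bodies of $f_0$ and $g_0$ are nonzero, equation (1.1) is solved by*
$$\phi=i\partial_x\ln\frac FG=i\partial_x\Big[\ln\frac{f_0}{g_0}+\theta\frac{f_1}{f_0}-\bar\theta\frac{g_1}{g_0}+\tfrac12\theta\bar\theta\,\partial_x\ln(f_0g_0)\Big]. \tag{2.3}$$

*Proof.* The first equation in (2.2) gives $\mathcal Pf_0\cdot g_{0,x}=-\mathcal Pf_{0,x}\cdot g_0$. Hence (2.2) says that the four components of $\mathcal PF\cdot G$ vanish. With $V=\ln(F/G)$ and $R=\ln(FG)$, this means
$$V_t+V_{xxx}+3V_xR_{xx}+V_x^3=0 .$$
From (2.1), $\mathfrak D_2F=i\mathfrak D_1F$ and $\mathfrak D_2G=-i\mathfrak D_1G$. Therefore $\phi=iV_x$ satisfies $\mathfrak D_1\mathfrak D_2\phi=-R_{xx}$. Differentiating the displayed equation in $x$ gives (1.1). $\square$

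## 3. Prym theta function and addition formulae

**Definition 1.** A *spectral curve* is a compact Riemann surface $\Gamma$ of genus $2N$ together with:

- an involution $\iota$ with exactly two fixed points $P_\infty,P_0$;
- a meromorphic function $\lambda$ with $\lambda\circ\iota=-\lambda$, whose poles are three distinct simple poles $P_\infty,Q,\iota Q$.

Section 4.2 shows that spectral curves exist for every $N$. We use the classical theory of double covers and of the prime form [21, Chapters 1, 2 and 5].

Choose canonical cycles $\mathfrak a_j,\mathfrak b_j,\mathfrak a_j'=-\iota\mathfrak a_j,\mathfrak b_j'=-\iota\mathfrak b_j$, $1\le j\le N$. Let $\Gamma^\circ$ be $\Gamma$ cut along all $\mathfrak a_j$ and $\mathfrak a'_j$. It is planar and $\iota$-invariant. All marked points and all paths of integration will lie in $\Gamma^\circ$.

Let $u_j$ be the normalized holomorphic differential dual to $\mathfrak a_j$, and let $w_j=u_j-\iota^*u_j$. Put
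$$A_j(p)=\int_{P_\infty}^pw_j,\qquad i\tau_{jl}=\int_{\mathfrak b_l}w_j=\int_{\mathfrak b'_l}w_j .$$
The vector $A(p)$ is defined modulo $\mathbb Z^N$, and $A(\iota p)=-A(p)$. The matrix $\tau$ is symmetric with positive definite real part; we denote its columns by $\tau_j$. The Prym theta function
$$\vartheta(\xi)=\sum_{\boldsymbol n\in\mathbb Z^N}e^{2\pi i\langle\xi,\boldsymbol n\rangle-\pi\langle\tau \boldsymbol n,\boldsymbol n\rangle}$$
is $\mathbb Z^N$-periodic and satisfies $\vartheta(\xi+i\tau_j)=e^{-2\pi i\xi_j+\pi\tau_{jj}}\vartheta(\xi)$.

Let $\varpi_q$ be the differential of the third kind with residue $1$ at $q$, residue $-1$ at $\iota q$, and zero periods over all $\mathfrak a_j,\mathfrak a_j'$. In terms of the prime form $E$, define
$$\varepsilon(p,q)=\exp\int_{P_\infty}^p\varpi_q=\frac{E(p,q)E(P_\infty,\iota q)}{E(p,\iota q)E(P_\infty,q)} .$$
This is a single-valued meromorphic function on $\Gamma^\circ\times\Gamma^\circ$. It has a simple zero along $p=q$, a simple pole along $p=\iota q$, and no other zeros or poles.

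**Proposition 2.** (i) *We have $\varepsilon(p,q)=-\varepsilon(q,p)$ and $\varepsilon(\iota p,q)=1/\varepsilon(p,q)$. Moreover $\varepsilon(P_\infty,q)=1$, $\varepsilon(P_0,q)=-1$ and $A(P_0)\in\mathbb Z^N$.*

(ii) *Continuing $p$ along $\mathfrak b_j$ or $\mathfrak b_j'$ multiplies $\varepsilon(p,q)$ by $e^{2\pi iA_j(q)}$.*

(iii) *For $p,q$ near $P_\infty$, with $\lambda=\lambda(p)$ and $\lambda'=\lambda(q)$,*
$$\varepsilon(p,q)=\frac{\lambda-\lambda'}{\lambda+\lambda'}\exp\Big(4\sum_{m,n\ \mathrm{odd}}\frac{\gamma_{mn}}{mn\,\lambda^m\lambda'^n}\Big),\qquad\gamma_{mn}=\gamma_{nm}. \tag{3.1}$$

*Proof.* Riemann's bilinear relations give $\int_{\mathfrak b_j}\varpi_q=2\pi i\int_{\iota q}^qu_j=2\pi iA_j(q)$ modulo $2\pi i$, and the same holds on $\mathfrak b_j'$. This proves (ii).

Since $\iota^*\varpi_q=-\varpi_q$, we have $\varepsilon(\iota p,q)=1/\varepsilon(p,q)$. Hence $\varepsilon(p,q)^2=\exp\int_{\iota p}^p\varpi_q$, which is symmetric in $p,q$ by the reciprocity law. So $\varepsilon$ is symmetric or antisymmetric, and its simple zero on the diagonal forces antisymmetry. As $\varpi_{P_0}=0$, we get $\varepsilon(p,P_0)=1$. Then (ii) gives $A(P_0)\in\mathbb Z^N$.

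Finally, the quotient of $\varepsilon$ by $(\lambda-\lambda')/(\lambda+\lambda')$ is holomorphic and nonzero near $(P_\infty,P_\infty)$. It is symmetric, equals $1$ at $p=P_\infty$, and is inverted by $\iota$ in either variable. This proves (iii). $\square$

Define functions $\Omega_m$ and vectors $U_m$ by the expansions for $p$ near $P_\infty$,
$$\ln\varepsilon(p,q)=-2\sum_{m\ \mathrm{odd}}\frac{\Omega_m(q)}{m\lambda^m},\qquad A(p)=-2\sum_{m\ \mathrm{odd}}\frac{U_m}{m\lambda^m}. \tag{3.2}$$
By Proposition 2, $\Omega_m$ is odd under $\iota$ and holomorphic on $\Gamma^\circ\setminus\{P_\infty\}$. It increases by $2\pi iU_{m,j}$ along $\mathfrak b_j$ and $\mathfrak b_j'$. Near $P_\infty$,
$$\Omega_m=\lambda^m-2\sum_{n\ \mathrm{odd}}\frac{\gamma_{mn}}{n\lambda^n}. \tag{3.3}$$

Write $\mathbf t=(t_1,t_3)=(x,-t)$, fix $\delta\in\mathbb C^N$, and put
$$\xi=t_1U_1+t_3U_3+\delta,\qquad \Omega=t_1\Omega_1+t_3\Omega_3,\qquad \mathcal Q=\tfrac12\sum_{m,n\in\{1,3\}}\gamma_{mn}t_mt_n .$$
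Call a family of points *admissible* if $p\ne\iota q$ for all its members $p,q$, including the case $p=q$. For an admissible tuple $I=(p_1,\dots,p_s)$ define
$$T_I=\exp\Big(\mathcal Q+\sum_i\Omega(p_i)\Big)\prod_{i<j}\varepsilon(p_i,p_j)\ \vartheta\Big(\xi+\sum_iA(p_i)\Big). \tag{3.4}$$
This is entire in $x,t$ and antisymmetric in the points. We write $pI$ for $(p,p_1,\dots,p_s)$.

**Proposition 3.** *Let $I=(p_i)$ and $J=(q_j)$ have admissible union. Then $\langle I,J\rangle=\mathcal PT_I\cdot T_J$ satisfies*
$$\big(5-(-1)^{|I|+|J|}\big)\langle I,J\rangle=2\sum_i(-1)^{i-1}\langle I\setminus p_i,\,p_iJ\rangle+2\sum_j(-1)^{j-1}\langle q_jI,\,J\setminus q_j\rangle. \tag{3.5}$$

*Proof.* Let $\omega(p)=d_q\varepsilon(q,p)|_{q=p}$, and consider the differential
$$\mathcal R(p)=T_{pI}(\mathbf t)\,T_{(\iota p)J}(\mathbf t')\,\omega(p).$$
Along $\mathfrak b_j$ or $\mathfrak b_j'$ its three factors are multiplied, respectively, by
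$$e^{-2\pi i\delta_j-2\pi iA_j(p)+\pi\tau_{jj}},\qquad e^{2\pi i\delta_j-2\pi iA_j(p)+\pi\tau_{jj}},\qquad e^{4\pi iA_j(p)-2\pi\tau_{jj}}.$$
So $\mathcal R$ is single-valued on $\Gamma$. Its singularities lie among $P_\infty$, $P_0$, the $\iota p_i$ and the $q_j$.

In an odd coordinate $s$ at $P_0$ we have $\omega=(1+O(s))\,ds/2s$. The residue of $\mathcal R$ at $P_0$ is therefore $\frac12(-1)^{|I|+|J|}T_I(\mathbf t)T_J(\mathbf t')$.

By the definition of $\omega$, the differential $\omega(p)/\varepsilon(p,q)$ has residue $1$ at $p=q$. Hence the residues of $\mathcal R$ at $\iota p_i$ and at $q_j$ are
$$(-1)^{i-1}T_{I\setminus p_i}(\mathbf t)\,T_{p_iJ}(\mathbf t'),\qquad(-1)^{j-1}T_{q_jI}(\mathbf t)\,T_{J\setminus q_j}(\mathbf t').$$

At $P_\infty$, write $[\lambda]=(\lambda^{-1},\lambda^{-3}/3)$. Formulae (3.1)–(3.3) give
$$\mathcal R=e^{(t_1-t_1')\lambda+(t_3-t_3')\lambda^3}\Big(T_I(\mathbf t-2[\lambda])\,T_J(\mathbf t'+2[\lambda])+O(\lambda^{-5})\Big)\frac{d\lambda}{2\lambda}.$$
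Here the exponential factor of $\omega$ matches, to the stated order, the part of the two shifted quadratic forms $\mathcal Q$ that is independent of $\mathbf t,\mathbf t'$. The residue at $P_\infty$ is $-\frac12$ times the constant term in $\lambda$ of the factor multiplying $d\lambda/2\lambda$.

The residues sum to zero. In this identity replace $(\mathbf t,\mathbf t')$ by $(\mathbf t+\mathbf y,\mathbf t-\mathbf y)$, and apply $\partial_{y_1}^3-\partial_{y_3}$ at $\mathbf y=0$. On the residues away from $P_\infty$ this produces $D_{t_1}^3-D_{t_3}=\mathcal P$. At $P_\infty$ the error term does not contribute, and we obtain the constant term of
$$\big[(D_{t_1}+2\lambda)^3-D_{t_3}-2\lambda^3\big]\exp\Big(-\frac{2D_{t_1}}{\lambda}-\frac{2D_{t_3}}{3\lambda^3}\Big).$$
This constant term is $(1-12+24-8)D_{t_1}^3-(1+4)D_{t_3}=5\mathcal P$, and (3.5) follows. $\square$

Now take an admissible family of distinct points $p_\alpha$, and attach a symbol $e_\alpha$ to each. The symbols anticommute with one another and **commute with all of $\Lambda$**. On the algebra they generate over $\Lambda$, define a $\Lambda$-linear map $T$ by
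$$T(e_{\alpha_1}\cdots e_{\alpha_s})=T_{(p_{\alpha_1},\dots,p_{\alpha_s})}.$$

**Theorem 1.** *Let $C$ be a skew-symmetric matrix with even entries in $\Lambda$, and put*
$$W=\exp\sum_{\alpha<\beta}C_{\alpha\beta}e_\alpha e_\beta,\qquad [X,Y]=\mathcal P\,T(XW)\cdot T(YW).$$
*For any symbols $v_1,v_2,v_3$, not necessarily distinct,*
$$[v_1,1]=[1,v_1]=0,\qquad [v_1v_2,v_3]=[v_1v_2v_3,1]. \tag{3.6}$$

*Proof.* Let $\partial_\alpha$ be the left derivative in $e_\alpha$, and let $*$ change the sign of every symbol. For $C=0$, identity (3.5) reads
$$5[X,Y]=[X^*,Y^*]+2\sum_\alpha\big([\partial_\alpha X,e_\alpha Y]+[e_\alpha X,\partial_\alpha Y]\big). \tag{3.7}$$
Apply it to $XW$ and $YW$. The element $W$ is central, $W^*=W$, and
$$\partial_\alpha(XW)=(\partial_\alpha X)W+\sum_\beta C_{\alpha\beta}e_\beta XW .$$
The additional terms are $2\sum_{\alpha,\beta}C_{\alpha\beta}\big([e_\beta X,e_\alpha Y]+[e_\alpha X,e_\beta Y]\big)$, which vanish because $C$ is skew. Thus (3.7) holds for every $C$.

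For $X,Y$ with complex coefficients we have $[X,Y]=-[Y,X]$. Taking $(X,Y)=(v_1,1)$ gives $6[v_1,1]=-2[v_1,1]$, so $[v_1,1]=0$.

Next put $x_0=[v_1v_2v_3,1]$, $x_1=[v_2v_3,v_1]$, $x_2=[v_3v_1,v_2]$ and $x_3=[v_1v_2,v_3]$. The choices $(X,Y)=(v_1v_2v_3,1)$ and $(X,Y)=(v_1v_2,v_3)$ give
$$3x_0=x_1+x_2+x_3,\qquad 3x_3=x_1+x_2+x_0 .$$
Subtracting, $x_0=x_3$. $\square$

## 4. $\mathcal N=2$ supersymmetric KdV equation

### 4.1. $N$-periodic waves

Let $(Q,p_1,\dots,p_n)$ be an admissible family of distinct points on a spectral curve, with symbols $e_Q,e_1,\dots,e_n$. Put $\lambda_\alpha=\lambda(p_\alpha)$. Choose odd elements $\zeta_\alpha,\tilde\zeta_\alpha\in\Lambda$ and a skew-symmetric $n\times n$ matrix $C$ with even entries such that
$$(\lambda_\alpha+\lambda_\beta)\,C_{\alpha\beta}=\zeta_\alpha\tilde\zeta_\beta-\zeta_\beta\tilde\zeta_\alpha . \tag{4.1}$$
If no $\lambda_\alpha+\lambda_\beta$ with $\alpha\neq\beta$ vanishes, the $2n$ odd parameters are arbitrary and they determine $C$. Put
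$$\Psi=\sum_\alpha\zeta_\alpha e_\alpha,\qquad\tilde\Psi=\sum_\alpha\tilde\zeta_\alpha e_\alpha,\qquad W=\exp\sum_{\alpha<\beta}C_{\alpha\beta}e_\alpha e_\beta . \tag{4.2}$$

**Theorem 2.** *For every spectral curve and every $\delta\in\mathbb C^N$, the functions*
$$f_0=T(W),\qquad g_0=T(e_QW),\qquad f_1=T(e_Q\Psi W),\qquad g_1=T(\tilde\Psi W) \tag{4.3}$$
*satisfy (2.2). Hence (2.3) solves the supersymmetric KdV equation (1.1) wherever the bodies of $f_0$ and $g_0$ are nonzero.*

*Proof.* Theorem 1 gives the first three equations at once:
$$\mathcal Pf_0\cdot g_0=[1,e_Q]=0,\qquad\mathcal Pf_0\cdot g_1=\sum_\alpha\tilde\zeta_\alpha[1,e_\alpha]=0,$$
$$\mathcal Pf_1\cdot g_0=\sum_\alpha\zeta_\alpha[e_Qe_\alpha,e_Q]=\sum_\alpha\zeta_\alpha[e_Qe_\alpha e_Q,1]=0 .$$

The fourth equation uses the function $\lambda$. Let a prime denote the derivative in a local coordinate at $Q$, and let $L(p)$ be this derivative of $q\mapsto\ln\varepsilon(p,q)$ at $q=Q$. The function $L$ is odd on $\Gamma^\circ$, and its only poles are simple poles at $Q$ and $\iota Q$. It increases by $2\pi iA_j'(Q)$ along $\mathfrak b_j$ and $\mathfrak b_j'$.

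Choose $r$ so that $\lambda-\Omega_1-rL$ has no poles. The differential of this function is holomorphic on $\Gamma$ and has zero periods over all $\mathfrak a_j,\mathfrak a_j'$. So the function is constant, and it vanishes because it is odd. Comparing jumps, and then expansions at $P_\infty$, we obtain
$$\lambda=\Omega_1+rL,\qquad U_1+rA'(Q)=0,\qquad\gamma_{1m}+r\,\Omega_m'(Q)=0. \tag{4.4}$$

For $q\ne Q$ near $Q$, adjoin the point $\iota q$ to the family. For $X$ in the algebra of $e_1,\dots,e_n$ put
$$\widehat T_q(X)=T(e_{\iota q}e_QX)/\varepsilon(\iota q,Q).$$
For a monomial with tuple $I$, this is obtained from $T_I$ by shifting $\xi$ by $A(Q)-A(q)$ and multiplying by
$$e^{\Omega(Q)-\Omega(q)}\prod_{p\in I}\frac{\varepsilon(Q,p)}{\varepsilon(q,p)} .$$
It is therefore holomorphic at $q=Q$. Its derivative there satisfies, by (4.4),
$$r\,\widehat T'_Q(X)=\Big(\partial_x-\sum_{p\in I}\lambda(p)\Big)T_I .$$

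Let $\mathcal L$ be the $\Lambda$-linear derivation with $\mathcal Le_\alpha=\lambda_\alpha e_\alpha$. Condition (4.1) gives $\mathcal LW=\Psi\tilde\Psi W$. Hence
$$f_{0,x}=r\,\widehat T'_Q(W)+T(\Psi\tilde\Psi W).$$
By Theorem 1, $[e_{\iota q}e_Q,e_Q]=0$. Thus $\mathcal P\,\widehat T_q(W)\cdot g_0=0$ for all $q$ near $Q$, and so $\mathcal P\,\widehat T'_Q(W)\cdot g_0=0$. Using (3.6) twice, we conclude that
$$\mathcal Pf_{0,x}\cdot g_0=\sum_{\alpha,\beta}\zeta_\alpha\tilde\zeta_\beta[e_\alpha e_\beta,e_Q]=\sum_{\alpha,\beta}\zeta_\alpha\tilde\zeta_\beta[e_Qe_\alpha e_\beta,1]=\sum_{\alpha,\beta}\zeta_\alpha\tilde\zeta_\beta[e_Qe_\alpha,e_\beta]=\mathcal Pf_1\cdot g_1.\qquad\square$$

These waves have the following features.

(i) For $n=0$ we get the bosonic $N$-periodic wave
$$f_0=e^{\mathcal Q}\vartheta(\xi),\qquad g_0=e^{\mathcal Q+\Omega(Q)}\vartheta(\xi+A(Q)),\qquad f_1=g_1=0. \tag{4.5}$$
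The shift $A(Q)$ replaces the fixed half period used in [7]. If $C$ has entries in $\mathfrak n$, then (4.5) is the body of (4.3).

(ii) The sums in (4.3) are finite. The factor $e^{\mathcal Q}$ contributes only a constant to the components of $\phi$. So $\phi$ is a function of the $N$ phases $\xi_j$, with period $1$ in each, and of the exponentials $e^{\Omega(p_\alpha)}$ and $e^{\Omega(Q)}$.

(iii) The odd parameters enter through shifted theta functions, and $\tau$ remains an ordinary matrix. For $n=2$, for instance,
$$f_0=T_\emptyset+\frac{\zeta_1\tilde\zeta_2-\zeta_2\tilde\zeta_1}{\lambda_1+\lambda_2}\,T_{(p_1,p_2)},\qquad f_1=\zeta_1T_{(Q,p_1)}+\zeta_2T_{(Q,p_2)}.$$

### 4.2. Spectral curves with prescribed wave numbers

Put $c(z,w)=(z-w)/(z+w)$. Let $0,\pm a_j,\pm b_j$, $1\le j\le N$, be distinct complex numbers, and let $\iota z=-z$. Define Möbius maps $M_j$ by
$$\frac{M_jz-a_j}{M_jz+b_j}=\mu\,\frac{z-a_j}{z+b_j}.$$
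For small $\mu\ne0$, the maps $M_j$ and $\iota M_j\iota$ generate a Schottky group $\mathcal G$. It uniformizes a curve $\Gamma$ of genus $2N$. As $\Gamma^\circ$ we take the exterior of $4N$ small circles around the fixed points, placed symmetrically. The involution $\iota$ descends to $\Gamma$, and its only fixed points are $P_\infty=\infty$ and $P_0=0$.

We use Schottky's product formulae ([1, Chapter 5], [18, §3.3]). The first is
$$\varepsilon(z,w)=\prod_{M\in\mathcal G}\frac{z-Mw}{z-M(-w)}.$$
Similarly, $e^{2\pi iA_j(w)}$ and $e^{-2\pi\tau_{jl}}$ are products of cross-ratios of $\pm w$, the fixed points and their $\mathcal G$-images, with an extra factor $\mu$ when $j=l$. For small $\mu$ the products converge locally uniformly when $z,w$ avoid the fixed points. They are holomorphic in $(a,b,\mu)$, including at $\mu=0$, where only the factors from the identity remain. Thus
$$\begin{aligned}
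\varepsilon(z,w)&=c(z,w)\,(1+O(\mu)),\\
e^{2\pi iA_j(w)}&=c(w,a_j)\,c(w,b_j)\,(1+O(\mu)),\\
e^{-2\pi\tau_{jl}}&=c(a_j,a_l)\,c(a_j,b_l)\,c(b_j,a_l)\,c(b_j,b_l)\,(1+O(\mu))\qquad(j\ne l),\\
e^{-2\pi\tau_{jj}}&=-\mu\,\frac{(a_j-b_j)^2}{4a_jb_j}\,(1+O(\mu)).
\end{aligned} \tag{4.6}$$

**Proposition 4.** *Let $k_1,\dots,k_N$ be nonzero complex numbers with $k_j\ne\pm k_l$ for $j\neq l$. Put $\kappa=ih^3$ and $r=h^2$. For each small $h>0$ and all sufficiently small $\mu>0$ there are $a_j,b_j$ such that $\Gamma$ is a spectral curve with $Q=\kappa$ and $2\pi iU_{1,j}=k_j$. As $\mu\to0$,*
$$\lambda\to\lambda_0(z)=z-\frac{2rz}{z^2-\kappa^2},\qquad a_j\to k_j+O(h^4),\qquad b_j\to h^4\big(\tfrac12k_j+O(h^2)\big).$$
*If all $k_j$ are imaginary, so are all $a_j$ and $b_j$.*

*Proof.* The quantities $\Omega_1$ and $U_1$ are the same for all odd coordinates of the form $z+O(1/z)$, so we compute them with $z$. Define $\lambda=\Omega_1+rL$, with $L$ taken at $Q=\kappa$. This function is odd, has simple poles exactly at $\infty$ and $\pm\kappa$, and reduces to $\lambda_0$ at $\mu=0$. It is single-valued on $\Gamma$ when $U_1+rA'(\kappa)=0$. We must therefore solve
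$$2\pi iU_{1,j}=k_j,\qquad U_{1,j}+rA_j'(\kappa)=0,\qquad 1\le j\le N. \tag{4.7}$$

By (4.6), at $\mu=0$ these equations become $a_j+b_j=k_j$ and $\lambda_0(a_j)+\lambda_0(b_j)=0$. With $b_j=h^4\beta_j$ they read
$$a_j+h^4\beta_j=k_j,\qquad k_j-\frac{2h^2a_j}{a_j^2+h^6}-\frac{2\beta_j}{1+h^2\beta_j^2}=0 .$$
At $h=0$ there is the nondegenerate solution $a_j=k_j$, $\beta_j=k_j/2$. It persists for small $h>0$, and then the points $0,\pm\kappa,\pm a_j,\pm b_j$ are distinct. For such a fixed $h$, the implicit function theorem solves (4.7) for small $\mu$.

If the $k_j$ are imaginary, the reflection $z\mapsto-\bar z$ maps solutions of (4.7) to solutions. Local uniqueness then shows that $a_j,b_j\in i\mathbb R$. $\square$

### 4.3. Real and bounded waves

**Theorem 3.** *Let $N\ge1$ and $n\ge0$, and let $l_1,\dots,l_{N+n}$ be real numbers that are linearly independent over $\mathbb Q$. Then (1.1) has a real solution over $G_n(\sigma_1,\dots,\sigma_n)$ of the form*
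$$\phi=\Phi(\chi_1,\dots,\chi_{N+n};\theta_1,\theta_2),\qquad\chi_j=l_jx+\omega_jt,\quad\omega_j\in\mathbb R,$$
*where $\Phi$ is real-analytic on the torus $(\mathbb R/2\pi\mathbb Z)^{N+n}$. In particular, $\phi$ and each of its derivatives are bounded for $(x,t)\in\mathbb R^2$.*

*Every phase occurs. The body of $\phi|_{\theta_1=\theta_2=0}$ has a nonzero Fourier coefficient at $e^{i\chi_j}$ for each $j\le N$. The coefficient of $\theta\sigma_\alpha$ has a nonzero Fourier coefficient at $e^{i\chi_{N+\alpha}}$.*

*Proof.* *The data.* Use Proposition 4 with $k_j=il_j$. The group $\mathcal G$ preserves the imaginary axis. By the product formulae, $\varepsilon$ and $e^{2\pi iA_j}$ are real on that axis, and the $e^{-2\pi\tau_{jl}}$ are real. It follows that $\lambda$ and $\Omega_m$ are imaginary on that axis, and that $U_m$ and $\gamma_{mn}$ are real.

For small $h$ and then small $\mu>0$, (4.6) gives
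$$\rho_j:=e^{2\pi iA_j(Q)}<0,\qquad e^{-2\pi\tau_{jj}}<0 .$$
Choose $\delta$ with $|e^{2\pi i\delta_j}|^2=-1/\rho_j$.

At $\mu=0$ we have $\Omega_1(z)=z$. So we can choose imaginary points $p_\alpha$ near $il_{N+\alpha}$ with $\Omega_1(p_\alpha)+\Omega_1(Q)=il_{N+\alpha}$. The values $\lambda_\alpha$ are distinct. Define the real phases by
$$\chi_j=2\pi(\xi_j-\delta_j),\qquad i\chi_{N+\alpha}=\Omega(p_\alpha)+\Omega(Q).$$

Let $e_{\bar\alpha}$ be the symbol of the point $\iota p_\alpha$, and put
$$\psi_\alpha=\sigma_\alpha e_\alpha,\qquad\tilde\psi_\alpha=\varepsilon(Q,p_\alpha)\,\sigma_\alpha e_{\bar\alpha},$$
$$\Psi=\sum_\alpha\psi_\alpha,\qquad\tilde\Psi=\sum_\alpha\tilde\psi_\alpha,\qquad W=\exp\sum_{\alpha\ne\beta}\frac{\psi_\alpha\tilde\psi_\beta}{\lambda_\alpha-\lambda_\beta}.$$
These data satisfy (4.1), because $\sigma_\alpha^2=0$. The family of points is not admissible, since it contains both $p_\alpha$ and $\iota p_\alpha$. However, $\sigma_\alpha^2=0$ also implies that no term of (4.3) contains both $e_\alpha$ and $e_{\bar\alpha}$. We may therefore apply Theorem 2 with the $\iota p_\alpha$ slightly displaced, and pass to the limit. Thus (4.3) satisfies (2.2).

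*Reality.* Conjugation multiplies $e^{-\pi\langle\tau\boldsymbol n,\boldsymbol n\rangle}$ by $(-1)^{\sum n_j}$, and it sends $e^{2\pi i\xi_j}$ to $-1/(\rho_je^{2\pi i\xi_j})$. Changing $\boldsymbol n$ to $-\boldsymbol n$, we get for any imaginary points $q_i$
$$\overline{\vartheta\Big(\xi+\sum A(q_i)\Big)}=\vartheta\Big(\xi+A(Q)-\sum A(q_i)\Big).$$
Let $\mathcal J$ be the antilinear automorphism that fixes each $\sigma_\alpha$ and exchanges $e_\alpha$ with $\varepsilon(Q,p_\alpha)e_{\bar\alpha}$. By (3.4), for every $X$ that occurs here,
$$\overline{T(X)}=e^{-\Omega(Q)}\,T(e_Q\mathcal JX),\qquad\overline{T(e_QX)}=e^{-\Omega(Q)}\,T(\mathcal JX).$$
The $\psi_\alpha$ and $\tilde\psi_\beta$ commute, and the $\lambda_\alpha$ are imaginary. Hence $\mathcal JW=W$ and $\mathcal J\Psi=\tilde\Psi$. It follows that
$$\bar f_0=e^{-\Omega(Q)}g_0,\qquad\bar f_1=e^{-\Omega(Q)}g_1 .$$
Since $\theta\bar\theta=-2i\theta_1\theta_2$ and $\Omega(Q)$ is imaginary and linear in $x$, formula (2.3) shows that $\phi$ is real.

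*Regularity.* Divide $f_0,f_1$ by $e^{\mathcal Q}$, and divide $g_0,g_1$ by $e^{\mathcal Q+\Omega(Q)}$. The results are trigonometric polynomials in the $\chi_{N+\alpha}$. Their coefficients are constant multiples of functions $\vartheta(\xi+\text{const})$. For each of the finitely many shifts $d$ that occur, (4.6) gives, uniformly on the torus as $\mu\to0$,
$$\vartheta(\xi+d)=1+\sum_je^{-\pi\tau_{jj}}\big(e^{2\pi i(\xi_j+d_j)}+e^{-2\pi i(\xi_j+d_j)}\big)+O(\mu),$$
where $|e^{-\pi\tau_{jj}}|\asymp\mu^{1/2}$. So the bodies of $f_0$ and $g_0$ have no zeros for small $\mu$, and $\Phi$ is real-analytic on the torus.

The same expansion gives the two Fourier coefficients in the statement. They are
$$-l_j(1-\rho_j)e^{2\pi i\delta_j-\pi\tau_{jj}}+O(\mu)\qquad\text{and}\qquad-l_{N+\alpha}\,\varepsilon(Q,p_\alpha)\big(1+O(\mu^{1/2})\big).$$
Both are nonzero for small $\mu$. $\square$

### 4.4. Asymptotic analysis

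Let $k_1,\dots,k_N$ be as in Proposition 4. Put $\eta_j=k_jx-k_j^3t+\eta_j^0$ and $c_{jl}=c(k_j,k_l)$. For $I\subset\{1,\dots,N\}$ define
$$T_I^\pm=\prod_{\substack{\alpha<\beta\\ \alpha,\beta\in I}}c_{\alpha\beta}\ \prod_{\alpha\in I}e^{k_\alpha x-k_\alpha^3t}\sum_{S\subset\{1,\dots,N\}\setminus I}\ \prod_{j\in S}\Big(\pm e^{\eta_j}\prod_{\alpha\in I}c_{\alpha j}\Big)\prod_{\substack{j<l\\ j,l\in S}}(-c_{jl}^2).$$

**Theorem 4.** *In Theorem 2 take the curve of Proposition 4, with $2\pi i\delta_j=\eta_j^0+\pi\tau_{jj}$. Take $n=N$, points $p_\alpha=z_\alpha\ne k_\alpha$ near $k_\alpha$, and arbitrary odd $\zeta_\alpha,\tilde\zeta_\alpha$. Let first $\mu\to0$, then $h\to0$, and then $z_\alpha\to k_\alpha$. Locally uniformly in $(x,t)$,*
$$T_I\to T_I^+,\qquad T_{QI}\to(-1)^{|I|}T_I^-,\qquad C_{\alpha\beta}\to\frac{\zeta_\alpha\tilde\zeta_\beta-\zeta_\beta\tilde\zeta_\alpha}{k_\alpha+k_\beta}.$$
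*Hence, away from the poles of the limit, the $N$-periodic wave tends to an $N$-supersoliton solution of (1.1) with $2N$ independent odd parameters.*

*Proof.* With this choice of $\delta$, the term $\boldsymbol n$ of the theta series contains the factor $\prod_je^{-\pi\tau_{jj}(n_j^2-n_j)}$. Its other factors are bounded by $K^{|\boldsymbol n|^2}$, where $K$ is independent of $\mu$ and locally uniform in $(x,t)$. By (4.6) and dominated convergence, only the terms $\boldsymbol n\in\{0,1\}^N$ survive as $\mu\to0$.

At $\mu=0$, expansion in powers of $1/\lambda_0$ gives
$$\Omega_1(z)=z,\qquad\Omega_3(z)=z^3-6rz,\qquad2\pi iU_{m,j}=\Omega_m(a_j)+\Omega_m(b_j).$$
As $h\to0$, we have $\lambda_0(z)\to z$ away from the origin. So $\gamma_{mn}\to0$, $\Omega(Q)\to0$ and $2\pi iU_{m,j}\to k_j^m$. Also $a_j\to k_j$, $b_j/b_l\to k_j/k_l$ and $b_j/\kappa\to0$. Then (4.6) yields
$$e^{-2\pi\tau_{jl}}\to-c_{jl}^2,\qquad e^{2\pi iA_j(Q)}\to-1,\qquad e^{2\pi iA_j(p_\alpha)}\to c(z_\alpha,k_j),\qquad\varepsilon(Q,p_\alpha)\to-1 .$$
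Finally, $c(z_\alpha,k_\alpha)\to0$ removes the sets $S$ that meet $I$. The functions are entire in $(x,t)$, so their derivatives also converge, and (2.2) passes to the limit. $\square$

For $N=2$ and $\eta_j^0=0$, write $c=c_{12}$. The limit is
$$f_0=1+e^{\eta_1}+e^{\eta_2}+Be^{\eta_1+\eta_2},\qquad g_0=1-e^{\eta_1}-e^{\eta_2}+Be^{\eta_1+\eta_2},$$
$$f_1=-\zeta_1e^{\eta_1}(1-ce^{\eta_2})-\zeta_2e^{\eta_2}(1+ce^{\eta_1}),\qquad g_1=\tilde\zeta_1e^{\eta_1}(1+ce^{\eta_2})+\tilde\zeta_2e^{\eta_2}(1-ce^{\eta_1}),$$
where
$$B=-c^2+c\,\frac{\zeta_1\tilde\zeta_2-\zeta_2\tilde\zeta_1}{k_1+k_2}.$$
For $\tilde\zeta_j=\zeta_j$ this is the two-soliton solution of [5], whose odd parameters are $-\zeta_j$. (The body of $B$ is printed with the opposite sign in [7].) The constraint $k_1\zeta_2=k_2\zeta_1$ required in [7, Theorem 6] is not needed.

### 4.5. Completeness over a bosonic wave

**Theorem 5.** *Fix a spectral curve and $\delta$ with $\vartheta(\delta)\vartheta(\delta+A(Q))\ne0$. Let $\phi$ be any smooth even solution of (1.1) near $x=t=0$, over any finite Grassmann algebra, whose body is the wave (4.5). For every $M$ there is a solution from Theorem 2, with the same curve and the same $\delta$, whose Taylor polynomial of order $M$ at the origin equals that of $\phi$.*

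*Proof.* In components, (1.1) is an evolution system of third order. So it suffices to match the $x$-derivatives of order at most $3M$ at the origin. We do this modulo $\mathfrak n^d$, by induction on $d$, keeping the entries of $C$ in $\mathfrak n$.

For $d=1$ take $n=0$. Suppose the derivatives match modulo $\mathfrak n^d$. The error of degree $d$ lies in the odd components if $d$ is odd, and in the even components if $d$ is even. We remove it by adding points whose parameters have degree $d$. Their effects modulo $\mathfrak n^{d+1}$ are linear and additive, so we need only show that they span all finite jets.

For $p$ near $P_\infty$ and $t=0$, formula (3.4) gives
$$T_{pI}=e^{\lambda x}\big(T_I+O(1/\lambda)\big),\qquad\lambda=\lambda(p). \tag{4.8}$$
The error is holomorphic in $(x,1/\lambda)$, so it may be differentiated in $x$. The arguments below use only large $\lambda$. We may therefore choose the new points one at a time, avoiding the finitely many values that would violate admissibility or create a zero denominator in (4.1).

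*Odd $d$.* Add a point $p$ with parameters $\zeta,\tilde\zeta$ of degree $d$. The new entries of $C$ lie in $\mathfrak n^{d+1}$. Modulo $\mathfrak n^{d+1}$, the only changes are those of $f_1/f_0$ and $g_1/g_0$, by
$$\zeta\,T_{(Q,p)}/T_\emptyset\qquad\text{and}\qquad\tilde\zeta\,T_{(p)}/T_Q .$$
By (4.8), the $j$-th derivative of either quotient at $x=0$ is asymptotic to a nonzero multiple of $\lambda^j$. So no nontrivial linear relation among these derivatives holds for all large $\lambda$, and the jets span.

*Even $d$.* Add a point $p$ near $P_\infty$, and a point $p'$ near $Q$ or near $\iota Q$, with $\lambda(p')=-\lambda(p)$. Give both points zero odd parameters. Then (4.1) allows an arbitrary entry $C_{pp'}$ of degree $d$, with all other new entries zero. Modulo $\mathfrak n^{d+1}$, the pair $(\ln f_0,\ln g_0)$ changes by $C_{pp'}$ times
$$(Y_1,Y_2)=\big(T_{(p,p')}/T_\emptyset,\ T_{(Q,p,p')}/T_Q\big).$$
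The function $\varepsilon(Q,p')$ has a simple zero at $p'=Q$ and a simple pole at $p'=\iota Q$. Hence, with a constant $K\ne0$,
$$\begin{aligned}
e^{-\lambda x}(Y_1,Y_2)&=\big(T_Q/T_\emptyset+O(1/\lambda),\ O(1/\lambda)\big)&&\text{for }p'\text{ near }Q,\\
e^{-\lambda x}(Y_1,Y_2)&=\big(O(1),\ K\lambda\,T_\emptyset/T_Q+O(1)\big)&&\text{for }p'\text{ near }\iota Q .
\end{aligned}$$
Suppose that $R_1(\partial_x)Y_1+R_2(\partial_x)Y_2=0$ at $x=0$ for all these pairs, with polynomials $R_1,R_2$ not both zero. If $\deg R_1\ge\deg R_2$, the first family gives a nonzero leading term of order $\lambda^{\deg R_1}$. Otherwise the second family gives one of order $\lambda^{\deg R_2+1}$. Either case is a contradiction.

So the jets of $(Y_1,Y_2)$ span. By (2.3), so do the resulting jets of the two even components of $\phi$.

Since $\mathfrak n$ is nilpotent, the induction ends after finitely many steps. $\square$

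## 5. Conclusion and future work

For equation (1.1), the $2^N$ conditions of the direct method are replaced by the two identities (3.6) and the condition (4.1). This gives quasi-periodic waves with any number of phases, in the full $\mathcal N=2$ superspace and over any finite Grassmann algebra. It also gives their real forms and their unconstrained supersoliton limits.

Some questions remain open.

- Theorem 2 places no restriction on the amplitude, but we have proved global regularity only for small amplitudes.
- Theorem 5 concerns finite jets over a fixed body, and says nothing about uniform approximation.
- The half period of [7] appears here as a limiting value of $A(Q)$. We have not shown that the two-periodic waves of [7] are limits of ours.
- We have not treated the cases $a=-2$ and $a=4$, nor the supersymmetric Sawada–Kotera–Ramani equation, which is the other example in [7]. For that equation the failure of the unconstrained three-supersoliton conditions [22] suggests that no analogue with independent odd parameters exists.
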